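# Chaos sets the damping and fragmentation time in few-mode models of a BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on a three-mode model of a Bose–Einstein condensate suggests that the decay of density oscillations, the fragmentation of the condensate and the onset of chaos go together. We prove an exact form of this link for large atom number $N$. For any finite number of modes, any interaction strength and almost every initial condensate, the fragmentation time at a sufficiently small fixed threshold satisfies $\tau/\ln N\to1/(2\Lambda)$. Here $\Lambda$ is the largest Lyapunov exponent of the mean-field orbit. For three modes and $\Lambda>0$, we also determine the state just after this time. Observables relax abruptly to their averages over the classical ergodic component, up to a periodic motion that is absent when the component is mixing. No uniform hyperbolicity, ergodicity or rate of mixing is assumed, so the results apply to a mixed phase space.

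## 1. Introduction

An isolated condensate can lose its coherence through atomic interactions alone. Garcia-March *et al.* [1] studied this process in a three-mode model of an anharmonically trapped gas. By exact diagonalization with up to 220 atoms, they found that the density oscillations decay as the condensate fragments. They also found that the couplings needed for fast damping and for level repulsion depend similarly on $N$. Their damping time, defined by a threshold on the largest eigenvalue of the one-body density matrix (OBDM), was described by an empirical fit.

A connection between mean-field instability and depletion has long been expected [2–4]. Fluctuations of size $N^{-1/2}$ that grow like $e^{\Lambda t}$ become macroscopic at the Ehrenfest time [5]. Han and Wu [6] argued for a breakdown time $(c_1/\Lambda)\ln N$ with a system-dependent constant, and fitted $c_1\approx0.6$ for a triple well. These arguments are heuristic or numerical.

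Rigorous propagation estimates for coherent states and observables [7,8] reach times proportional to $\ln N$, and in general they bound the fragmentation time only from below. Taboada [9] recently refined the description of coherent states in a normally hyperbolic setting. A sharp transition from localization to equidistribution was proved by Bonechi and De Bièvre for the cat and baker maps [10]. Equidistribution has also been obtained for perturbed cat maps [11] and Anosov flows [12]. These equidistribution results need uniform hyperbolicity, whereas three-mode models are observed to combine regular islands with chaotic seas [6,13].

Here we remove that assumption and prove matching upper and lower bounds. For almost every initial condensate $z$ with $\Lambda(z)>0$, fragmentation occurs at

$$
\tau=(1+o(1))\,T_N,\qquad T_N=\frac{\ln N}{2\Lambda(z)} . \tag{1}
$$

If $\Lambda(z)=0$, it does not occur on any logarithmic time scale. For three modes and a mixing chaotic component, $T_N$ is also the time at which the oscillations disappear.

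The proof combines the exact evolution of the Husimi function [14] with the Bogoliubov approximation [15]. We insert cutoffs on finite-time Lyapunov exponents, in the spirit of the orbit-dependent Ehrenfest times of [16]. A small-scale version of Hopf's argument then takes the place of a mixing rate.

Section 2 defines the model. Section 3 compares its semiclassical and quantum dynamics and states the law for the damping time. Section 4 completes the proof and treats thermalization. We conclude in Sec. 5, and give two technical steps in the appendices.

## 2. Three-Mode Many-Body Model

The Hamiltonian of [1] has the form

$$
H_{\rm 3m}=\sum_iE_in_i+g\sum_{ijkl}u_{ijkl}\,a_i^\dagger a_j^\dagger a_ka_l . \tag{2}
$$

We treat a larger class with $m\ge2$ modes. For a Hermitian $m\times m$ matrix $K$, write $\hat K=\sum K_{ij}a_i^\dagger a_j$. On the $N$-atom space, let

$$
H_N=N\sum_\alpha c_\alpha(N)\,(\hat K_\alpha/N)^{r_\alpha},\qquad c_\alpha(N)=c_\alpha+O(1/N). \tag{3}
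$$

The sum is finite, the coefficients are real and the $r_\alpha$ are positive integers. Put $r=\max(2,\max_\alpha r_\alpha)$.

A two-body interaction is a real combination of tensors $K\otimes K$, each of which contributes $\hat K^2-\widehat{K^2}$. Hence (3) includes $H_{\rm 3m}$ at fixed $gN$. It also includes $H_{\rm 3m}/(gN)$ at fixed $g$, where the one-body term has a coefficient $O(1/N)$.

The initial state is the condensate

$$
|z;N\rangle=\frac1{\sqrt{N!}}\Big(\sum_iz_ia_i^\dagger\Big)^N|{\rm vac}\rangle,\qquad |z|=1 . \tag{4}
$$

Up to a phase, $z$ is a point of $X=\mathbb{CP}^{m-1}$. We give $X$ the distance $d(z,w)=\arccos|\langle z|w\rangle|$ and the unitarily invariant probability measure $\nu$. "Almost every" (a.e.) refers to $\nu$.

The normalized OBDM is $\gamma_N(t)_{ij}=\langle a_j^\dagger a_i\rangle_t/N$. For a condensate $w$ it equals $P_w=|w\rangle\langle w|$. Constants $C$ may depend on $z$ but not on $N$.

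## 3. Dynamics of the model

### 3.1 Semiclassical dynamics

Let $k_\alpha(w)=\langle w|K_\alpha|w\rangle$. The classical energy $\sum c_\alpha k_\alpha^{r_\alpha}$ generates the mean-field equation

$$
i\dot w=M(w)w,\qquad M(w)=\sum_\alpha c_\alpha r_\alpha k_\alpha(w)^{r_\alpha-1}K_\alpha . \tag{5}
$$

Its flow $\Phi^t$ on $X$ is symplectic and preserves $\nu$. We write $Y$ for its vector field and set $z_t=\Phi^tz$. The Lyapunov exponent

$$
\Lambda(z)=\lim_{t\to\infty}t^{-1}\ln\|D\Phi^t(z)\|\ge0 \tag{6}
$$

exists a.e. We denote the infinite-time average of $f$ along an orbit by $\bar f$, and the time average over an interval $I$ by $\langle\cdot\rangle_I$.

For integer $L$, define $\Lambda_L=L^{-1}\ln\|D\Phi^L\|_{\rm HS}\ge0$. The Hilbert–Schmidt norm makes this function smooth. As $L\to\infty$, $\Lambda_L\to\Lambda$ boundedly a.e., so $\overline{\Lambda_L}\to\Lambda$ a.e. by dominated convergence for conditional expectations. For $u\le v$,

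$$
\ln\|D\Phi^{v-u}(\Phi^uw)\|=\ln\|D\Phi^{u-v}(\Phi^vw)\|\le\int_u^v\Lambda_L(\Phi^tw)\,dt+C_L . \tag{7}
$$

The equality holds because a symplectic matrix and its inverse have the same norm. For the inequality, split $[u,v]$ into steps of length $L$ and two shorter end pieces, use submultiplicativity, and average over the position of the first step.

With $D_N=\binom{N+m-1}{m-1}$, we represent the initial quantum fluctuations by the probability density

$$
\rho_N(w)=D_{2N}|\langle z|w\rangle|^{4N}.
$$

Since $\cos d\le e^{-d^2/2}$,

$$
\rho_N\le CN^{m-1}e^{-Nd(z,w)^2},\qquad|\nabla\rho_N|\le CN^{m-1/2}e^{-Nd(z,w)^2}. \tag{8}
$$

Most orbits of this ensemble have the same statistics as the central one.

**Lemma 1.** *Let $f$ be bounded and measurable. For a.e. $z$ and every $R>0$,*

$$
\int\sup_{0\le u\le R\ln N}\Big|\int_0^u\big[f(\Phi^tw)-\bar f(z)\big]dt\Big|\,\rho_N(w)\,d\nu(w)=o(\ln N).
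$$

*In particular, $\big\langle\int f\circ\Phi^t\,\rho_N\,d\nu\big\rangle_I\to\bar f(z)$ for $I=[R_1\ln N,R_2\ln N]$ with $0\le R_1<R_2$.*

*Proof.* It suffices to take $R$ to be an integer. By Birkhoff's theorem, the bounded functions

$$
e_n(w)=\sup_{N\ge n}\ \sup_{u\le R\ln N}\frac1{\ln N}\Big|\int_0^u\big[f(\Phi^tw)-\bar f(w)\big]dt\Big|
$$

decrease to zero a.e. By (8), $\int|G-G(z)|\rho_N\,d\nu\to0$ at every Lebesgue point $z$ of a bounded function $G$. Let $z$ be a Lebesgue point of $\bar f$ and of all the $e_n$. The left side of the claim, divided by $\ln N$, then has upper limit at most $e_n(z)$ for every $n$. ∎

### 3.2 Quantum many-body dynamics

The Husimi measure of the evolved state $\psi_t$ is the probability measure

$$
d\mu_t=Q_t\,d\nu,\qquad Q_t(w)=D_N|\langle w;N|\psi_t\rangle|^2 .
$$

Its moments give antinormally ordered expectation values. In particular,

$$
\int P_w\,d\mu_t(w)=\frac{N\gamma_N(t)+\mathbb 1}{N+m}. \tag{9}
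$$

The next lemma is essentially the evolution equation of [14], extended to the class (3).

**Lemma 2.** *For smooth $G$,*

$$
\Big|\frac d{du}\int G\circ\Phi^{-u}\,d\mu_{t+u}\Big|\le C\sum_{j=2}^rN^{1-j}\|G\circ\Phi^{-u}\|_{C^j}.
$$

*Proof.* Let $\Pi_w$ be the projector on $|w;N\rangle$. For Hermitian $K$, put $k=\langle w|K|w\rangle$, and let $V$ be the complex vector field on $X$ induced by $\sum_j(Kw)_j\partial/\partial w_j$. Direct differentiation gives

$$
\hat K\Pi_w=(Nk+V)\Pi_w,\qquad\Pi_w\hat K=(Nk+\bar V)\Pi_w .
$$

The same identities hold with both operators raised to a power $p$. Now

$$
N^{1-p}(Nk+V)^p=Nk^p+pk^{p-1}V+\tbinom p2k^{p-2}(Vk)+\sum_{j=2}^pN^{1-j}\mathcal D_j,
$$

where $\mathcal D_j$ is a differential operator of order at most $j$. The functions $k$ and $Vk=\langle w|K^2|w\rangle-k^2$ are real, so the first and third terms cancel in a commutator.

Inserting this in $\partial_tQ_t=D_N\langle\psi_t|\,i[H_N,\Pi_w]\,|\psi_t\rangle$ gives

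$$
\partial_tQ_t=-YQ_t+\sum_{j=2}^rN^{1-j}\mathcal D_j'Q_t .
$$

Here $\mathcal D_j'$ has order at most $j$, and its coefficients are bounded with their derivatives uniformly in $N$. Integrate by parts, using that $Y$ is divergence-free and that $\mu_t$ is a probability measure. ∎

For an initial stretch of time we need a finer statement, which is proved in Appendix A.

**Lemma 3.** *For a.e. $z$, the following holds whenever $6c\Lambda(z)<1$ and $\eta>0$. Uniformly over $0\le t\le c\ln N$, and over functions $|G|\le1$ with Lipschitz constant at most $N^{1/2-\eta}$,*

$$
\int G\,d\mu_t-\int G\circ\Phi^t\,\rho_N\,d\nu\to0 .
$$

Together these lemmas let us follow the state past $T_N$.

**Proposition 1.** *For a.e. $z$ and every continuous $F$, the following limits hold uniformly over $0\le t\le s\ln N$.*

*(a) If $2s\Lambda(z)<1$, then $\int F\,d\mu_t-F(z_t)\to0$.*

*(b) If $3s\Lambda(z)<2$, then $\int F\,d\mu_t-\int F\circ\Phi^t\rho_N\,d\nu\to0$.*

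*Proof.* We may assume that $F$ is smooth and $|F|\le1$. Fix $\sigma>0$ with $2\sigma\Lambda(z)<1$. Choose $\kappa>\Lambda(z)$ with $2\sigma\kappa<1$, and then $L$ with $\overline{\Lambda_L}(z)<\kappa$.

*The cutoff.* Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to one near $\overline{\Lambda_L}(z)$ and zero on $[\kappa,\infty)$. Divide $[0,\sigma\ln N]$ into $J$ equal intervals $I_l$, and set

$$
\chi(w)=\prod_{l=1}^J\theta\big(\langle\Lambda_L(\Phi^tw)\rangle_{I_l}\big).
$$

For $w\in\operatorname{supp}\chi$ and $u,v\in[0,\sigma\ln N]$, Eq. (7) yields

$$
\|D\Phi^{v-u}(\Phi^uw)\|\le Be^{\kappa|v-u|},\qquad B=CN^{C_1/J}.
$$

The constant $C_1=2\sigma\max\Lambda_L$ accounts for the two incomplete intervals at the ends. Fix $J$ so large that $\sigma\kappa+2C_1/J<1/2$.

The $j$-th derivative of the flow solves the linearized equation with a source term. The source is a sum of products of at least two lower derivatives, of total order $j$. Duhamel's formula and induction therefore give

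$$
\|D^j\Phi^{v-u}(\Phi^uw)\|\le C_j(\ln N)^{j-1}B^{2j-1}e^{j\kappa|v-u|}.
$$

For $v\in[0,\sigma\ln N]$, put $G=\chi\cdot(F\circ\Phi^v)$. For $0\le u\le v$, the function $G\circ\Phi^{-u}$ is a fixed smooth function of $F\circ\Phi^{v-u}$ and of $J$ averages of $\Lambda_L\circ\Phi^{t-u}$. The preceding bound applies to all of these on its support. Hence there is $\eta>0$ such that, for large $N$,

$$
\|G\circ\Phi^{-u}\|_{C^j}\le N^{j(1/2-\eta)},\qquad1\le j\le r. \tag{10}
$$

*Transport.* Lemma 2 and (10) give, for any $t_1\ge0$,

$$
\int(\chi\circ\Phi^{-v})F\,d\mu_{t_1+v}=\int G\,d\mu_{t_1}+O(N^{-2\eta}\ln N).
$$

Take $t_1\le c\ln N$, where $6c\Lambda(z)<1$. By Lemma 3, we may replace the integral on the right by $\int G\circ\Phi^{t_1}\rho_N\,d\nu$. By Lemma 1, $\chi\circ\Phi^{t_1}=1$ with $\rho_N$-probability tending to one, uniformly in $t_1$. Thus

$$
\int(\chi\circ\Phi^{-v})F\,d\mu_{t_1+v}=\int F\circ\Phi^{t_1+v}\rho_N\,d\nu+o(1).
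$$

The case $F=1$ shows that $\int(1-\chi\circ\Phi^{-v})\,d\mu_{t_1+v}\to0$. Since $\mu_t$ is positive, the cutoff can be removed for every $F$. Choosing $c=s/4$ and $\sigma=3s/4$ proves (b).

For (a), take $\sigma=s$ and $t_1=0$. Equations (8) and (10) give $\int G\rho_N\,d\nu=G(z)+O(N^{-\eta})$. Finally, $\chi(z)=1$ for large $N$ by Birkhoff's theorem, so $G(z)=F(z_v)$. ∎

### 3.3 Damping of the oscillations

Following [1], define

$$
\tau_N(\delta)=\inf\{t\ge0:\ \lambda_{\max}(\gamma_N(t))\le1-\delta\}.
$$

The two criteria used there correspond to $\delta=0.02$ and $\delta=0.15$.

**Theorem 1.** *For every Hamiltonian (3) and a.e. initial condensate $z$, the following hold.*

*(i) If $2s\Lambda(z)<1$, then $\sup_{0\le t\le s\ln N}\|\gamma_N(t)-P_{z_t}\|\to0$. In particular, if $\Lambda(z)=0$, then $\tau_N(\delta)/\ln N\to\infty$ for every $\delta>0$.*

*(ii) If $\Lambda(z)>0$, there is $\delta_*(z)>0$ such that*

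$$
\lim_{N\to\infty}\frac{\tau_N(\delta)}{\ln N}=\frac1{2\Lambda(z)}\qquad\text{for all }0<\delta<\delta_*(z). \tag{11}
$$

Part (i), and with it the lower bound in (11), follows from Proposition 1(a) and Eq. (9). The upper bound requires a macroscopic spreading of the ensemble, which we establish next.

## 4. Onset of Chaos and Damping

### 4.1 Chaos and fragmentation

Let $X_+=\{\Lambda>0\}$. For $y\in X_+$, define

$$
W(y)=\Big\{y':\ \limsup_{t\to\infty}t^{-1}\ln d(\Phi^{-t}y,\Phi^{-t}y')\le-\Lambda(y)\Big\}.
$$

We use the following standard fact about smooth volume-preserving dynamics [17–19].

**(P1)** For a.e. $y\in X_+$, the set $W(y)$ is an immersed manifold of positive dimension, the fast unstable manifold. Up to a null set, $X_+$ has a measurable partition into subsets of these manifolds whose conditional measures are absolutely continuous with respect to their volume.

Call a measurable partition $\xi$ of $X$ *admissible* if its element $\xi(y)$ lies in $W(y)$ for a.e. $y\in X_+$, and equals $\{y\}$ outside $X_+$. Let $\mathcal S$ be the intersection of the completed $\sigma$-algebras of all admissible partitions. Conditioning on $\mathcal S$ averages an observable along the directions of fastest expansion.

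**Proposition 2.** *Let $F$ be bounded and measurable. For a.e. $z\in X_+$ and $I=[s_1T_N,s_2T_N]$ with $1<s_1<s_2$,*

$$
\Big\langle\Big|\int\big(F-\mathbb E[F|\mathcal S]\big)\circ\Phi^t\,\rho_N\,d\nu\Big|\Big\rangle_I\to0 . \tag{12}
$$

*Proof.* We first prove (12) with $\mathcal S$ replaced by one admissible partition $\xi$. Draw $y$ from $\nu$, and draw $y'$ from the conditional measure on $\xi(y)$. The law $\pi$ of $(y,y')$ is symmetric, and both its marginals equal $\nu$. Therefore

$$
\int\big(F-\mathbb E[F|\xi]\big)\circ\Phi^t\rho_N\,d\nu=\int F(y)\big[\rho_N(\Phi^{-t}y)-\rho_N(\Phi^{-t}y')\big]d\pi . \tag{13}
$$

Choose a rational $\kappa$ with $\Lambda(z)/s_1<\kappa<\Lambda(z)$. Let $S_n$ be the symmetric set of pairs for which $d(\Phi^{-t}y,\Phi^{-t}y')>e^{-\kappa t}$ at some $t\ge n$. Let $p_n(y)$ be the conditional probability of $S_n$ given $y$. By admissibility, $p_n\downarrow0$ a.e. on the invariant set $\{\Lambda>\kappa\}$. Hence $\overline{p_n}\downarrow0$ a.e. on that set.

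Fix $n$, and take $N$ large and $t\in I$. Outside $S_n$, the two arguments of $\rho_N$ in (13) are within $\epsilon_N=e^{-\kappa s_1T_N}=o(N^{-1/2})$ of each other. By (8), these pairs contribute at most $C\|F\|_\infty\epsilon_N\sqrt N=o(1)$.

By symmetry, the pairs in $S_n$ contribute at most

$$
2\|F\|_\infty\int p_n\circ\Phi^t\,\rho_N\,d\nu .
$$

By Lemma 1, the average of this quantity over $I$ tends to $2\|F\|_\infty\overline{p_n}(z)$. Letting $n\to\infty$ proves the claim for $\xi$.

Now consider the linear span of the functions $G-\mathbb E[G|\xi]$, with $G$ bounded and $\xi$ admissible. Its orthogonal complement in $L^2(\nu)$ is $L^2(\mathcal S)$. Thus there are elements $F_n$ of the span for which the bounded remainders $R_n=F-\mathbb E[F|\mathcal S]-F_n$ tend to zero in $L^2$.

By the first part and Lemma 1, the upper limit in (12) is at most $\overline{|R_n|}(z)$ for every $n$. These averages tend to zero in $L^1$, and hence a.e. along a subsequence. Only countably many null sets have been discarded. ∎

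*Proof of Theorem 1(ii).* Let $\Gamma=\mathbb E[P|\mathcal S]$, which takes values in density matrices. We claim that $\lambda_{\max}(\Gamma)<1$ a.e. on $X_+$.

Suppose instead that $\Gamma$ is pure on a set $A\subset X_+$ of positive measure. We may take $A\in\mathcal S$. Pure states are extreme points, so $P_w=\Gamma(w)$ a.e. on $A$. Since $P_w$ determines $w$, the conditional measures of every admissible partition are point masses on $A$. This contradicts (P1).

It follows that

$$
\delta_*(z):=1-\overline{\lambda_{\max}(\Gamma)}(z)>0\quad\text{a.e. on }X_+ .
$$

Take $I=[s_1T_N,s_2T_N]$ with $1<s_1<s_2<4/3$. Equation (9) and Propositions 1(b) and 2 give

$$
\Big\langle\Big\|\gamma_N(t)-\int\Gamma\circ\Phi^t\rho_N\,d\nu\Big\|\Big\rangle_I\to0 .
$$

Convexity of $\lambda_{\max}$ and Lemma 1 then imply

$$
\limsup_{N\to\infty}\big\langle\lambda_{\max}(\gamma_N(t))\big\rangle_I\le1-\delta_*(z).
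$$

For $\delta<\delta_*(z)$ and large $N$, we therefore have $\tau_N(\delta)\le s_2T_N$. Since $s_2$ can be arbitrarily close to one, (11) follows. ∎

### 4.2 Thermalization

#### 4.2.1 Equilibration

For three modes, the Lyapunov exponents are $\Lambda,0,0,-\Lambda$, so $W(y)$ is the whole unstable manifold. Let $\nu_z$ be the ergodic component of $\nu$ containing $z$. Two further results are available.

**(P2)** There is an admissible partition $\xi$ such that, on $X_+$, the sets measurable for every $\Phi^n\xi$ are unions of whole unstable manifolds, up to null sets [19,20]. For any invariant probability measure, such unions form the Pinsker $\sigma$-algebra, the largest factor of zero entropy [19].

**(P3)** On a regular three-dimensional energy surface, $X_+$ is, up to a null set, a countable union of ergodic components of positive Liouville measure. On each of them the flow is Bernoulli, or the product of a Bernoulli flow and a circle rotation. The Pinsker factor is trivial in the first case and is the rotation in the second [17,21].

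**Theorem 2.** *Let $m=3$ and let $F$ be continuous. For a.e. $z\in X_+$ there is a function $F_z(t)$, independent of $N$, such that*

$$
\Big\langle\Big|\int F\,d\mu_t-F_z(t)\Big|\Big\rangle_{[s_1T_N,\,s_2T_N]}\to0\qquad\text{for all }1<s_1<s_2<\tfrac43 .
$$

*If the flow is mixing on $\nu_z$, then $F_z(t)=\int F\,d\nu_z$. Otherwise $F_z(t)$ is periodic, with this mean value.*

*Proof.* Put $f=\mathbb E[F|\mathcal S]$. Backward time averages of continuous functions agree on each $W(y)$, and they generate the invariant sets. Thus $\mathcal S$ contains the invariant sets, and $\bar f=\bar F$ a.e.

Each $\Phi^n\xi$ is admissible. By (P2), $f$ is therefore measurable with respect to the Pinsker factor of a.e. component in $X_+$. By (P3), $f(\Phi^tw)$ is constant or periodic in $t$ for a.e. $w\in X_+$. Set $F_z(t)=f(z_t)$.

By Propositions 1(b) and 2, it remains to show that

$$
\Big\langle\int|f(\Phi^tw)-f(z_t)|\,\rho_N(w)\,d\nu(w)\Big\rangle_I\to0 \tag{14}
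$$

on the stated interval $I$. If $\nu_z$ is mixing, then $f=\bar F(z)$ almost everywhere for $\nu_z$, so $\overline{|f-\bar F|}(z)=0$. Equation (14) follows from Lemma 1, applied to $|f-\bar F|$, and from Lebesgue differentiation of the invariant function $\bar F$. The periodic case is treated in Appendix B. ∎

#### 4.2.2 Thermal Equilibrium

Suppose that $\nu_z$ is mixing, and put $\gamma_{\rm eq}=\int P_w\,d\nu_z(w)$. The admissible thresholds in Theorem 1 are then explicit:

$$
\delta_*(z)=1-\lambda_{\max}(\gamma_{\rm eq}).
$$

Before $(1-\epsilon)T_N$, the OBDM is nearly pure and follows the mean-field oscillations. At most times between $(1+\epsilon)T_N$ and $(4/3-\epsilon)T_N$, it is close to the stationary matrix $\gamma_{\rm eq}$. For any $0<\delta<\delta_*(z)$, the first time at which $\|\gamma_N(t)-\gamma_{\rm eq}\|\le\delta$ is therefore also $(1+o(1))T_N$. Fragmentation and complete damping occur at the same time to leading order.

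If the component fills the energy surface, $\gamma_{\rm eq}$ is the classical microcanonical average. In a mixed phase space, it is the microcanonical average restricted to the chaotic component of $z$.

Theorem 2 also gives the fluctuations. The variance of $n_i/N$ approaches the variance of $|w_i|^2$ under $\nu_z$. These variances cannot all vanish, because fixing all the $|w_i|$ leaves a set of dimension at most two. The relaxed state is therefore not a Fock state, in contrast with the interpretation given in [1].

### 4.3 Chaos and damping at large $N$

For the model (2) at fixed $gN$, Eq. (11) replaces the empirical fit of [1] by an asymptotic law with no adjustable parameter. It also fixes the constant of Han and Wu [6] at $c_1=1/2$, for every model in the class (3).

At fixed $g$, apply Theorem 1 to $H_{\rm 3m}/(gN)$. This gives

$$
\tau_N(\delta)=(1+o(1))\,\frac{\ln N}{2gN\,\Lambda_{\rm int}(z)}
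$$

whenever the exponent $\Lambda_{\rm int}(z)$ of the interaction term alone is positive.

For two modes, $X$ is a sphere and a.e. orbit is stationary or lies on a regular closed energy curve. Hence $\Lambda=0$ a.e., and $\tau_N/\ln N\to\infty$. Three modes are thus needed for damping in logarithmic time from a positive-measure set of initial states.

For two-body models with three modes, the evidence that $X_+$ has positive measure is numerical [6,13]. We do not prove it for the parameters of [1].

The chaotic case does provably occur in the class (3) with $m=3$. A closed non-orientable surface of Euler characteristic $-4$ has a Lagrangian embedding in $\mathbb R^4$ [22], and hence in $\mathbb{CP}^2$. By Weinstein's neighborhood theorem, some smooth function on $\mathbb{CP}^2$ generates its hyperbolic geodesic flow near that surface. Approximate this function in $C^2$ by a polynomial in the entries of $P_w$, which by polarization has the form $\sum c_\alpha k_\alpha^{r_\alpha}$. The Anosov property persists on an interval of energies, so $X_+$ contains an open set. This example uses interactions of higher order than two-body.

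## 5. Conclusion

For almost every initial condensate, fragmentation occurs on a logarithmic time scale if and only if the mean-field orbit is chaotic. It then occurs at $\ln N/(2\Lambda)$, to leading order. With three modes and a mixing component, the oscillations are completely damped on the same scale, and the state reaches the equilibrium of that component. This makes precise, in terms of the classical Lyapunov exponent, the link observed in [1].

The results have three limitations. They concern almost every initial state, so they do not certify a prescribed one, such as the exact equal superposition used in [1]. They are asymptotic and give no error bound at the experimental value $N=700$. Finally, they do not address level statistics, or chaotic motion beyond $4T_N/3$.

## Appendix A. The early-time dynamics

We prove Lemma 3. The second step is the Bogoliubov approximation [15], with its time dependence made explicit.

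*Moving frame.* Let $U(t)$ be unitary, with $i\dot U=M(z_t)U$ and $U(0)e_0=z$, so that $U(t)e_0=z_t$. Use the chart

$$
\varphi_t(x)=U(t)\big(\sqrt{1-|x|^2},\,x\big),\qquad x\in\mathbb C^{m-1},\ |x|<1,
$$

in which $\nu$ is normalized Lebesgue measure. Put

$$
\tilde K_\alpha=U^\dagger K_\alpha U-k_\alpha(z_t),\qquad\omega_\alpha=c_\alpha r_\alpha(r_\alpha-1)k_\alpha(z_t)^{r_\alpha-2},
$$

with $\omega_\alpha=0$ if $r_\alpha=1$. Equation (5) becomes

$$
i\dot x_j=\sum_\alpha\omega_\alpha\tilde K_{\alpha,j0}\sum_l\big(\tilde K_{\alpha,l0}\bar x_l+{\rm c.c.}\big)+O(|x|^2). \tag{A1}
$$

The propagator $A(t)$ of its linear part is $D\Phi^t(z)$ in orthonormal frames.

Choose $\kappa>\Lambda(z)$ and $\epsilon>0$ with $6c(\kappa+\epsilon)<1$. By (6), (7) and Birkhoff's theorem,

$$
\|A(t)\|\le Ce^{\kappa t},\qquad\|A(t)A(u)^{-1}\|\le Ce^{\kappa(t-u)+\epsilon t}\quad(0\le u\le t).
$$

Let $|x(0)|\le N^{-1/2}\ln N$ and $t\le c\ln N$. As long as $|x(u)|\le2Ce^{\kappa u}N^{-1/2}\ln N$ on $[0,t]$, Duhamel's formula gives

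$$
|x(t)-A(t)x(0)|\le C'e^{(2\kappa+\epsilon)t}N^{-1}\ln^2N\le N^{-2/3}. \tag{A2}
$$

This improves the assumed bound. By continuity, (A2) holds throughout $[0,c\ln N]$.

*Bogoliubov approximation.* Identify the $N$-atom space in the moving frame with the subspace $\mathcal N\le N$ of the Fock space of excitations $b_1,\dots,b_{m-1}$, where $\mathcal N=\sum b_j^\dagger b_j$. There $\hat K_\alpha/N=k_\alpha(z_t)+Z_\alpha/\sqrt N$, with

$$
Z_\alpha=\sum_j\big(\tilde K_{\alpha,j0}\,b_j^\dagger\sqrt{1-\mathcal N/N}+{\rm h.c.}\big)+N^{-1/2}\sum_{jl}\tilde K_{\alpha,jl}\,b_j^\dagger b_l .
$$

Extend $Z_\alpha$ by zero to $\mathcal N>N$, and let $Z^0_\alpha=\sum_j(\tilde K_{\alpha,j0}b_j^\dagger+{\rm h.c.})$. Both operators change $\mathcal N$ by at most one. On the sector $\mathcal N=n$, they have norm at most $C\sqrt{n+1}$, and their difference has norm at most $C(n+1)/\sqrt N$. Moreover, $\|Z_\alpha\|\le C\sqrt N$.

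Expand (3) in powers of $Z_\alpha$. The linear terms cancel against the generator of the frame, up to $O(N^{-1/2})Z_\alpha$. Apart from a scalar, the Hamiltonian is therefore $H_B+\mathcal R$, where

$$
H_B=\tfrac12\sum_\alpha\omega_\alpha(Z_\alpha^0)^2,\qquad\|\mathcal R\phi\|\le CN^{-1/2}\|(\mathcal N+1)^{3/2}\phi\|.
$$

The Heisenberg equations of $H_B$ are the linear part of (A1). Let $\phi_t$ be the vacuum evolved by $H_B$, and let $\zeta,\zeta'$ be independent vectors with density proportional to $e^{-2|\zeta|^2}$. The Wigner function of $\phi_t$ is the law of $A(t)\zeta$. Its Glauber–Husimi function is the law of $A(t)\zeta+\zeta'$.

In particular, $\langle(\mathcal N+1)^p\rangle\le Ce^{2p\kappa t}$ for $p=1,3$. Duhamel's formula gives, in the moving frame and up to a phase,

$$
\|\psi_t-\phi_t\|\le CN^{-1/2}e^{3\kappa t}\to0 .
$$

*Husimi measures.* Put $\beta=\sqrt N\,x$. For a multi-index $n$, define isometries into $L^2(d\beta/\pi^{m-1})$ by

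$$
\mathcal J|n\rangle=e^{-|\beta|^2/2}\frac{\bar\beta^n}{\sqrt{n!}},
$$

$$
\mathcal J_N|n\rangle=\Big[\frac{(N+m-1)!}{N^{m-1+|n|}(N-|n|)!}\Big]^{1/2}\Big(1-\frac{|\beta|^2}N\Big)_+^{(N-|n|)/2}\frac{\bar\beta^n}{\sqrt{n!}} .
$$

The second is defined for $|n|\le N$ and is supported on $|\beta|^2<N$. The density of $\mu_t$ in the coordinate $\beta$ is $|\mathcal J_N\psi_t|^2$.

The ratio of these two functions tends to one uniformly for $|n|\le N^{1/3}$ and $|\beta|^2\le N^{2/5}$. For such $n$, this region of $\beta$ carries all but $o(1)$ of the weight of $\mathcal J|n\rangle$. Since both vectors are normalized, $\|(\mathcal J_N-\mathcal J)|n\rangle\|\to0$ uniformly in such $n$.

These differences are mutually orthogonal, by their angular dependence. The weight of $\phi_t$ on $\mathcal N>N^{1/3}$ tends to zero, because $2\kappa c<1/3$. Hence $\|\mathcal J_N\psi_t-\mathcal J\phi_t\|\to0$.

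Up to $o(1)$ in total variation, $\mu_t$ is therefore the law of $\varphi_t\big((A(t)\zeta+\zeta')/\sqrt N\big)$. In the same sense, $\rho_N\,d\nu$ is the law of $\varphi_0(\zeta/\sqrt N)$.

On the event $|\zeta|,|\zeta'|\le\ln N$, whose probability tends to one, (A2) places the first point within $CN^{-1/2}\ln N$ of the image under $\Phi^t$ of the second. The corresponding values of $G$ differ by $O(N^{-\eta}\ln N)$. ∎

## Appendix B. Residual periodic motion

We prove (14) when $f(\Phi^tw)$ is periodic. By Lemma 1, we may set $f=0$ outside $X_+$. Let $f_n$ be the $n$-th Fejér mean of $f$ along each orbit, taken over its least period, with $f_n=f$ on orbits where $f$ is constant. Then $|f_n|\le\|f\|_\infty$, and $\overline{|f-f_n|}\to0$ a.e. Furthermore,

$$
q_w(t)=f_n(\Phi^tw)-f_n(z_t)
$$

is an exponential sum with at most $4n+2$ real frequencies.

Choose $C_0$ with $\|D\Phi^t\|\le e^{C_0|t|}$ everywhere. Let $I_0=[0,c\ln N]$, where $c>0$ is so small that $2cC_0<1$ and $I_0\subset[0,s_2T_N]$. For Lipschitz $G$, Eq. (8) gives

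$$
\int\sup_{t\in I_0}|G(\Phi^tw)-G(z_t)|\,\rho_N\,d\nu\to0 .
$$

By Lemma 1 and Birkhoff's theorem at $z$, the upper limit of $\int\langle|q_w|\rangle_{I_0}\rho_N\,d\nu$ is at most $2\overline{|f_n-G|}(z)$. Approximating $f_n$ in $L^1$ by a sequence of such $G$ shows that this limit vanishes for a.e. $z$.

The Turán–Nazarov inequality [23] states that an exponential sum $q$ with $p$ real frequencies satisfies

$$
\sup_{I'}|q|\le(C|I'|/|E|)^{p-1}\sup_E|q|
$$

for every interval $I'$ and measurable $E\subset I'$, with an absolute constant $C$. Take $I'=[0,s_2T_N]$, and let $E$ be the subset of $I_0$ on which $|q_w|\le2\langle|q_w|\rangle_{I_0}$. Then $|E|\ge|I_0|/2$, so

$$
\int\sup_{I'}|q_w|\,\rho_N\,d\nu\to0 .
$$

The upper limit in (14) is consequently at most $2\overline{|f-f_n|}(z)$. Letting $n\to\infty$ completes the proof. ∎
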